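\documentclass[12pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\twr}{twr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ul}[1]{\underline{#1}}

\title{A short proof of induced arithmetic removal for partition-regular patterns of complexity 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2024, Gladkova \cite{Gl} proved that a colouring of $\F_p^n$ with few instances of a partition-regular pattern of complexity 1 can be cleared of every instance, including those through the origin, by changing the colours of few points. That proof adds a third regularity partition and a counting form of Rado's theorem to the regular model of Fox, Tidor and Zhao \cite{FTZ}. This paper gives a short proof that quotes no regularity lemma, removal lemma or Ramsey theorem. It also improves the bound from a double tower to a single tower of height $O(\epsilon^{-2})$.
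\end{abstract}

\section{Introduction}

By the induced removal lemma of Alon, Fischer, Krivelevich and Szegedy \cite{AFKS}, a graph with few induced copies of a fixed graph is close to one with none. Arithmetic analogues for colourings of $\F_p^n$ were developed in \cite{BGS,BFHHL,FTZ,TZ}. We use the terminology of \cite{Gl}. The prime $p$ is fixed throughout, and all constants may depend on it.

\begin{definition}[Arithmetic patterns]
A \emph{pattern} $\cH=(\cL,\cX)$ consists of a system $\cL=(L_1,\dots,L_m)$ of linear forms over $\F_p$ in $\ell$ variables and a set $\cX$ of maps $[m]\to[r]$. An \emph{instance} of $\cH$ under $\phi:\F_p^n\to[r]$ is a tuple $\ul x\in(\F_p^n)^\ell$ for which the map $i\mapsto\phi(L_i(\ul x))$ belongs to $\cX$. If there is no instance, $\phi$ is \emph{$\cH$-free}.
\end{definition}

For patterns of complexity 1 (Definition \ref{def:complexity}) and small density, Fox, Tidor and Zhao \cite{FTZ} showed how to remove all instances in which every $L_i(\ul x)$ is non-zero. Some such exception is needed in general. In their example, $\F_5^n$ is coloured by the first non-zero coordinate. The only monochromatic solution of $x+y+z=0$ is then $(0,0,0)$, and it survives every recolouring. No exception is needed for translation-invariant patterns \cite{BFHHL}, and Gladkova showed that in complexity 1 the following weaker hypothesis is enough.

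\begin{definition}[Partition regularity]\label{def:pr}
A system $\cL$, or a pattern $(\cL,\cX)$, is \emph{partition-regular} if for each $r$ there is an $N$ such that every $r$-colouring of $\F_p^n$ with $n\ge N$ admits a tuple $\ul x$ for which $L_1(\ul x),\dots,L_m(\ul x)$ are non-zero and have the same colour.
\end{definition}

\noindent This is equivalent to Rado's column conditions \cite{BDH}, but only the definition will be used.

\begin{theorem}[Induced removal for partition-regular patterns \cite{Gl}]\label{main}
For every $\epsilon>0$, every integer $r>0$ and every partition-regular pattern $\cH$ of complexity 1, there is a $\delta=\delta(\epsilon,r,\cH)>0$ with the following property. For all $n$, any colouring $\phi:\F_p^n\to[r]$ under which $\cH$ has density at most $\delta$ differs from some $\cH$-free $r$-colouring in at most $\epsilon p^n$ places.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem \ref{main}. The original argument relies on the regular model of \cite[Proposition 3.2]{FTZ}, Green's arithmetic regularity lemma \cite{Gr}, and the counting version of Rado's theorem due to Serra and Vena \cite{SV}, which itself rests on the removal lemma for general linear systems. The proof below starts from the definitions and needs only Parseval's identity and the Cauchy--Schwarz inequality. Section \ref{sec:overview} explains the plan and its relation to earlier work, and Sections \ref{sec:selection} and \ref{sec:proof} carry it out.

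\section{Preliminaries}

Let $V$ be a finite-dimensional vector space over $\F_p$, with dual $V^*$. For a subspace $H\leqslant V$, write $H^\perp\leqslant V^*$ for the set of functionals vanishing on $H$. Its size is the index $|V|/|H|$ of $H$.

\begin{definition}[Pattern density]
For real functions $F_1,\dots,F_m$ on $V$, put
\[
\Lambda_\cL(F_1,\dots,F_m)=\E_{\ul x\in V^\ell}\prod_{i=1}^m F_i(L_i(\ul x)).
\]
Given $\phi:V\to[r]$ and $\chi:[m]\to[r]$, let $\Lambda_\chi(\phi)$ be the proportion of $\ul x\in V^\ell$ such that $\phi(L_i(\ul x))=\chi(i)$ for all $i$. The \emph{density} of $\cH=(\cL,\cX)$ under $\phi$ is $\sum_{\chi\in\cX}\Lambda_\chi(\phi)$.
\end{definition}

The Fourier transform of a scalar- or vector-valued function $F$ on $V$ is given by $\widehat F(\xi)=\E_{x\in V}F(x)e_p(\xi(x))$, where $\xi\in V^*$ and $e_p(t)=\exp(2\pi it/p)$.

A colouring $\phi:V\to[r]$ will always be encoded by the function $f:V\to\mathbb R^r$ that sends $x$ to the standard basis vector numbered $\phi(x)$. For non-empty $B\subseteq V$ we write
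\[
f(B)=\E_{x\in B}f(x),
\]
which is the vector of colour densities on $B$. With $\|\cdot\|$ denoting the Euclidean norm, we have $\|f(B)\|\le1$, and Parseval's identity gives $\sum_\xi\|\widehat f(\xi)\|^2=1$.

\begin{definition}[Regular cosets]
A coset $B$ of a subspace of $V$ is \emph{$\eta$-regular} for $\phi$ if $\|\E_{x\in B}f(x)e_p(\xi(x))\|\le\eta$ for every $\xi\in V^*$ that is not constant on $B$.
\end{definition}

Complexity means the true complexity of Gowers and Wolf \cite{GW}, in the form used in \cite{FTZ,Gl}.

\begin{definition}[Complexity 1]\label{def:complexity}
A system $\cL$, or a pattern $(\cL,\cX)$, has \emph{complexity 1} if each $\theta>0$ admits an $\epsilon_{count}(\theta)\in(0,1]$ such that, for every $V$ and all $F_1,\dots,F_m:V\to[-1,1]$,
\[
\min_i\max_\xi|\widehat{F_i}(\xi)|\le\epsilon_{count}(\theta)
\quad\Longrightarrow\quad
|\Lambda_\cL(F_1,\dots,F_m)|\le\theta.
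\]
\end{definition}

Only one of the functions has to be uniform here. As a result, instances can be counted without assuming that the zero coset is regular.

\begin{lemma}[Counting lemma]\label{lem:count}
Fix $\alpha,\kappa\in(0,1]$ and a system $\cL$ of complexity 1, and put $\eta=\epsilon_{count}(\alpha^m\kappa/(2m))$. Let $\phi:V\to[r]$, $\chi:[m]\to[r]$ and $\ul w\in V^\ell$, and let $K\leqslant V$ have codimension at most $D$. Write $I=\{i:L_i(\ul w)=0\}$, and suppose that
\begin{enumerate}[label=(\alph*)]
\item for each $i\notin I$, the coset $K+L_i(\ul w)$ is $\eta$-regular, and the colour $\chi(i)$ has density $\alpha_i\ge\alpha$ on it;
\item at least a $\kappa$-proportion of $\ul y\in K^\ell$ satisfy $\phi(L_i(\ul y))=\chi(i)$ for all $i\in I$.
\end{enumerate}
Then $\Lambda_\chi(\phi)\ge\frac12\alpha^m\kappa\,p^{-\ell D}$.
\end{lemma}

\begin{proof}
Let $g_i:K\to\{0,1\}$ be the indicator function of the set of $y$ with $\phi(y+L_i(\ul w))=\chi(i)$. Counting only the tuples in $K^\ell+\ul w$ gives
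\[
\Lambda_\chi(\phi)\ge p^{-\ell D}\Lambda_\cL(g_1,\dots,g_m),
\]
where the average on the right is over $K^\ell$. For $i\notin I$, the function $g_i-\alpha_i$ takes values in $[-1,1]$ and has mean zero. Its other Fourier coefficients have modulus at most $\eta$ by (a), since every functional on $K$ extends to $V$. Replace these $g_i$ by the constants $\alpha_i$, one at a time. By Definition \ref{def:complexity}, each replacement changes $\Lambda_\cL$ by at most $\alpha^m\kappa/(2m)$. Hence, by (b),
\[
\Lambda_\cL(g_1,\dots,g_m)\ge\prod_{i\notin I}\alpha_i\cdot\E_{\ul y\in K^\ell}\prod_{i\in I}g_i(L_i(\ul y))-\tfrac12\alpha^m\kappa\ge\tfrac12\alpha^m\kappa.\qedhere
\]
\end{proof}

\section{Overview of the argument}\label{sec:overview}

We follow the usual scheme for induced removal \cite{AFKS,BGS,FTZ}. One finds subspaces $K\leqslant H$ and a complement $U$ of $H$, and lets $K+u$ represent $H+u$ for each $u\in U$. Colours that are rare on $K+u$ are then erased from $H+u$. This is cheap if most representatives have about the right colour densities. If the representatives are also regular, any instance that remains forces many instances in the original colouring. The difficulty is that the representative $K$ of the zero coset cannot always be made regular \cite{GS}.

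Gladkova deals with this by partitioning $K$ again and finding $m$ regular subcosets that form a solution of the system and have the same popular colours. These are translated into every $K+u$, so that each coset has $m$ representatives. Regularity and densities must then be passed down to the new representatives, which is the source of the second tower in the bound.

The first simplification is to omit this stage. We give all of $H$ \emph{a colour that has many monochromatic instances of $\cL$ inside $K$}. Whichever forms of an instance land in $H$, this one choice guarantees hypothesis (b) of Lemma \ref{lem:count}, and the other forms have regular representatives. (A colour that is merely frequent on $K$ would not do: when $p=2$, the complement of a hyperplane in $K$ contains no solution of $x+y=z$.) The zero coset is made monochromatic in \cite{Gl} too, and the separation of forms inside and outside $H$ is the `subpattern' device of \cite[Section 3]{FTZ}. The observation here is that, with this choice of colour, the two together already give complete removal.

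The second simplification is in finding $K$, $H$ and $U$. Proposition \ref{prop:model} is a version of \cite[Proposition 3.2]{FTZ}, of which that paper gives two proofs: one by strong regularity, and one with tower-type bounds by iterating a weak regularity lemma. Our proof begins with the standard pigeonhole argument on energies (see \cite{Tao} and \cite[Section 5.2]{FTZ}). It then obtains all the representatives at once, by choosing the subspace $K\oplus U$ to minimise an explicit potential. The underlying idea of regularising only the representatives goes back to the cylinder regularity lemma of Duke, Lefmann and R\"odl \cite{DLR} and its use in induced graph removal by Conlon and Fox \cite{CF}.

\section{Subcoset selection and partition regularity}\label{sec:selection}

\begin{prop}[Subcoset selection]\label{prop:model}
Fix $\zeta,\eta\in(0,1]$ and an integer $d\ge0$. There is a $D=D(\zeta,\eta,d)\ge d$ such that for every colouring $\phi:V\to[r]$ with $\dim V\ge d$, there are subspaces $K\leqslant H$ and $U$ with $V=U\oplus H$ for which
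\begin{enumerate}[label=(\roman*)]
\item $d\le\codim H\le\codim K\le D$;
\item $\sum_{u\in U\setminus\{0\}}\|f(K+u)-f(H+u)\|^2\le\zeta|U|$;
\item $K+u$ is $\eta$-regular for every $u\in U\setminus\{0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Choice of $H$.} For a subspace $H$ of index $q$, put $M=q\,p^{q/\eta^2}$ and
\[
H'=\{x\in H:\ \xi(x)=0\text{ whenever }\|\widehat f(\xi)\|>\eta/M\}.
\]
By Parseval's identity,
\begin{equation}\label{eq:growth}
\codim H'\le\codim H+M^2/\eta^2.
\end{equation}
The energy $\E_{x\in V}\|f(H+x)\|^2$ lies in $[0,1]$. By Pythagoras' theorem, it increases by $\E_{x\in V}\|f(H'+x)-f(H+x)\|^2$ when $H$ is replaced by $H'$. Start from any subspace of codimension $d$ and make this replacement repeatedly. After at most $2/\zeta$ steps we reach a subspace $H$ with
\begin{equation}\label{eq:gap}
\E_{x\in V}\|f(H'+x)-f(H+x)\|^2\le\zeta/2.
\end{equation}
Fix this $H$, together with its $q$, $M$ and $H'$. By \eqref{eq:growth}, $M\le p^D$ for some $D$ depending only on $\zeta$, $\eta$ and $d$.

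\medskip
\emph{Choice of $K$ and $U$.} Call a subspace $W$ \emph{admissible} if it contains $H'$ and meets every coset of $H$. For such $W$, define
\[
\Delta(W)=\sum_{C\ne H}\|f(W\cap C)-f(C)\|^2,\qquad
S(W)=\sum_{C\ne H}\ \E_{x\in W\cap C}\|f(H'+x)-f(C)\|^2,
\]
where $C$ runs over the cosets of $H$. Each $W\cap C$ is a union of cosets of $H'$, so $f(W\cap C)$ is the average of $f(H'+x)$ over $x\in W\cap C$. Thus $\Delta(W)\le S(W)$ by Cauchy--Schwarz. Choose an admissible $W$ that minimises
\[
\Phi(W)=2S(W)-\Delta(W)+\eta^2\codim W.
\]
The whole space $V$ is admissible, so by \eqref{eq:gap},
\begin{equation}\label{eq:min}
\Delta(W)+\eta^2\codim W\le\Phi(W)\le\Phi(V)=2S(V)\le\zeta q.
\end{equation}
Let $K=W\cap H$, and let $U$ be a complement of $K$ in $W$. Then $V=U\oplus H$, and $W\cap(H+u)=K+u$ for $u\in U$. By \eqref{eq:min}, the index of $K$ is $q\,p^{\codim W}\le M$, which gives (i), and $\Delta(W)\le\zeta q$, which is (ii).

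\medskip
\emph{Regularity.} Suppose that (iii) fails for $B=K+u$. Then some $\xi\in V^*\setminus K^\perp$ satisfies
\begin{equation}\label{eq:witness}
\eta<\Big\|\E_{x\in B}f(x)e_p(\xi(x))\Big\|
=\Big\|\sum_{\beta\in K^\perp}e_p(-\beta(u))\widehat f(\xi+\beta)\Big\|.
\end{equation}
The sum has at most $M$ terms, so $\|\widehat f(\xi+\beta)\|>\eta/M$ for some $\beta\in K^\perp$. Since $\beta$ is constant on $B$, we may replace $\xi$ by $\xi+\beta$ and so assume that $\xi$ vanishes on $H'$.

As $\xi\notin K^\perp$, the level sets of $\xi$ cut each $W\cap C$ into $p$ slices of equal size. Take $\gamma\in H^\perp$ uniformly at random, and let
\[
W_\gamma=\{x\in W:\xi(x)=\gamma(x)\}.
\]
The functional $\gamma$ is constant on each coset $C$ of $H$, so $W_\gamma\cap C$ is one of the slices of $W\cap C$. Also $H'\leqslant W_\gamma$, so $W_\gamma$ is admissible, and it has codimension 1 in $W$.

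For $C\ne H$, the value of $\gamma$ on $C$ is uniform in $\F_p$, so $W_\gamma\cap C$ is a uniformly random slice. It follows that $\E_\gamma S(W_\gamma)=S(W)$ and $\E_\gamma f(W_\gamma\cap C)=f(W\cap C)$. Expanding the squares in $\Delta$, and then keeping only the term $C=H+u$, we obtain
\[
\E_\gamma\Delta(W_\gamma)-\Delta(W)
=\sum_{C\ne H}\E_\gamma\|f(W_\gamma\cap C)-f(W\cap C)\|^2
\ge\E_{t\in\F_p}\|f(B_t)-f(B)\|^2,
\]
where $B_t=\{x\in B:\xi(x)=t\}$. By Cauchy--Schwarz and \eqref{eq:witness}, the last expression is at least
\[
\Big\|\E_{t\in\F_p}\big(f(B_t)-f(B)\big)e_p(t)\Big\|^2
=\Big\|\E_{x\in B}f(x)e_p(\xi(x))\Big\|^2>\eta^2.
\]
Therefore $\E_\gamma\Phi(W_\gamma)<\Phi(W)$, contradicting the choice of $W$.
\end{proof}

The same proposition supplies the colour for the zero coset. The next lemma is the complexity 1 case of \cite[Theorem 2.1]{SV}; compare also the Ramsey dichotomy of \cite[Section 4]{FTZ}.

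\begin{lemma}[Many monochromatic instances]\label{lem:rado}
Fix $r>0$ and a partition-regular system $\cL$ of complexity 1. There is a $\kappa=\kappa(r,\cL)\in(0,1]$ such that, for every $V$ and every $\phi:V\to[r]$, some constant map $\chi\equiv c$ satisfies $\Lambda_\chi(\phi)\ge\kappa$.
\end{lemma}

\begin{proof}
Take $N$ from Definition \ref{def:pr}, and set
\[
\eta=\epsilon_{count}\big(r^{-m}/(2m)\big),\qquad D=D(1,\eta,N),\qquad \kappa=\tfrac12r^{-m}p^{-\ell D}.
\]
If $\dim V<N$, take $c=\phi(0)$: the zero tuple alone contributes at least $p^{-\ell N}\ge\kappa$.

Otherwise, apply Proposition \ref{prop:model} with parameters $1,\eta,N$, and label each $u\in U$ with a most frequent colour on $K+u$. Since $\dim U\ge N$, there is a $\ul w\in U^\ell$ for which all $L_i(\ul w)$ are non-zero and have the same label $c$. Each $K+L_i(\ul w)$ is then $\eta$-regular, and $c$ has density at least $1/r$ on it. Lemma \ref{lem:count}, with parameters $1/r$ and $1$ and with $I=\emptyset$, gives the result.
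\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We prove the theorem in the following form. It implies Theorem \ref{main}, because if $\cH=(\cL,\cX)$ has density at most $\delta$ under $\phi$, then $\Lambda_\chi(\phi)\le\delta$ for every $\chi\in\cX$.

\begin{theorem}\label{thm:restated}
Fix $\epsilon\in(0,1]$, an integer $r>0$ and a partition-regular system $\cL$ of complexity 1. There is a $\delta>0$ such that every $\phi:V\to[r]$ has a recolouring $\psi:V\to[r]$, differing from it in at most $\epsilon|V|$ places, with $\Lambda_\chi(\psi)=0$ for every $\chi$ that satisfies $\Lambda_\chi(\phi)\le\delta$.
\end{theorem}

\begin{proof}
Take $\kappa$ from Lemma \ref{lem:rado}, and set
\[
\alpha=\frac{\epsilon}{3r},\qquad
\zeta=\frac{\epsilon^2}{9r},\qquad
d=\Big\lceil\log_p\frac3\epsilon\Big\rceil,\qquad
\eta=\epsilon_{count}\Big(\frac{\alpha^m\kappa}{2m}\Big).
\]
Let $D=D(\zeta,\eta,d)$ and $\delta=\frac14\alpha^m\kappa\,p^{-\ell D}$. If $\dim V<d$, every non-zero $\Lambda_\chi(\phi)$ is at least $p^{-\ell d}>\delta$, and we may take $\psi=\phi$. Otherwise, let $K$, $H$ and $U$ be given by Proposition \ref{prop:model}, and define $\psi$ as follows.
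\begin{itemize}
\item Give all of $H$ the colour $c$ obtained by applying Lemma \ref{lem:rado} to $\phi|_K$.
\item On $H+u$, where $u\in U\setminus\{0\}$, replace each colour that has density less than $\alpha$ on $K+u$ by a most frequent colour on $K+u$. The latter has density at least $1/r\ge\alpha$ there.
\end{itemize}

For $u\ne0$, the replaced colours have total density at most $r\alpha$ on $K+u$, and hence at most $r\alpha+\sqrt r\,\|f(K+u)-f(H+u)\|$ on $H+u$. By (i), (ii) and Cauchy--Schwarz, the proportion of $V$ that changes colour is at most
\[
p^{-d}+r\alpha+\sqrt{r\zeta}\le\epsilon.
\]

Now suppose that $\psi(L_i(\ul x))=\chi(i)$ for all $i$, for some $\ul x\in V^\ell$. Let $\ul w\in U^\ell$ be the projection of $\ul x$ along $H^\ell$, so that $L_i(\ul w)\in U$ and $L_i(\ul x)\in H+L_i(\ul w)$. We check the hypotheses of Lemma \ref{lem:count} for the original colouring $\phi$.

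If $L_i(\ul w)\ne0$, then $K+L_i(\ul w)$ is $\eta$-regular by (iii). The colour $\chi(i)$ has density at least $\alpha$ on it, since $\psi$ uses this colour on $H+L_i(\ul w)$. This is hypothesis (a).

If $L_i(\ul w)=0$, then $L_i(\ul x)\in H$, so $\chi(i)=c$. By the choice of $c$, at least a $\kappa$-proportion of $\ul y\in K^\ell$ satisfy $\phi(L_i(\ul y))=c$ for every $i\in[m]$, and in particular for every $i$ with $L_i(\ul w)=0$. This is hypothesis (b).

Hence $\Lambda_\chi(\phi)\ge\frac12\alpha^m\kappa\,p^{-\ell D}>\delta$, as required.
\end{proof}

\section{Discussion}

Write $\twr(k)$ for a tower of twos of height $\lceil k\rceil$, and $\log^*$ for its inverse. The only iteration in the proof is the choice of $H$ in Proposition \ref{prop:model}. It has at most $2/\zeta$ steps, and by \eqref{eq:growth} each step raises $\max(\codim H,p,1/\eta)$ by a bounded number of exponentiations. Thus
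\[
D(\zeta,\eta,d)\le\twr\big(O(1/\zeta)+\log^*(p+d+1/\eta)\big).
\]
In Section \ref{sec:proof} we have $1/\zeta=9r/\epsilon^2$, while $\kappa$ does not depend on $\epsilon$. As in \cite{Gl}, the parameter $\eta$ can be estimated by a theorem of Manners \cite[Theorem 1.1.5]{Ma}, which allows $\epsilon_{count}(\theta)=\theta^{O_\cL(1)}$ for $0<\theta<1$. This gives
\[
1/\delta\le\twr\big(O_{r,\cL}(\epsilon^{-2})\big),
\]
in place of the bound $\twr(\twr(\epsilon^{-O(1)}))$ of \cite[Section 6]{Gl}. Manners' theorem is needed only for this estimate.

The densities $\Lambda_\chi$ depend on $\cL$ only through the image of the map $(L_1,\dots,L_m):\F_p^\ell\to\F_p^m$. There are finitely many possible images for each $m$, so $\delta$ may be taken to depend only on $\epsilon$, $r$, $m$ and $p$, as it does in \cite{Gl}.

Finally, complexity 1 enters only through Lemma \ref{lem:count}, and partition regularity only through Lemma \ref{lem:rado}. Gladkova suggests that Theorem \ref{main} should hold for partition-regular patterns of any finite complexity. The present argument does not settle this, since Fourier uniformity no longer controls the count of such patterns.

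\end{document}
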